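# Short proofs of the McRedmond–Wade theorems on the convex hull of a planar random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** McRedmond and Wade proved that, for a planar random walk with non-zero drift and finite variance, the diameter and the half-perimeter of the convex hull both equal the displacement along the drift, up to an error $o(\sqrt n)$ in $L^2$. We prove both statements together in half a page. The only limit theorem of probability used is the strong law of large numbers. We also prove their zero-drift shape theorem without Brownian motion or a functional limit theorem, and give short proofs of the other results in their introduction. For their degenerate-case limit law, the shorter proof needs fewer moments and answers a question they asked.

## 1. Introduction

Let $Z,Z_1,Z_2,\dots$ be i.i.d. in $\mathbb R^2$. Put $S_0=0$ and $S_n=Z_1+\dots+Z_n$. Let $H_n$ be the convex hull of $S_0,\dots,S_n$, with diameter $D_n$ and perimeter $L_n$. The perimeter of a segment is twice its length.

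When $Z$ is integrable, choose coordinates so that $\mu=\mathbb EZ=(m,0)$ with $m\ge0$, and write $S_n=(X_n,Y_n)$. Thus $X_n=S_n\cdot\mu/|\mu|$ if $\mu\neq0$. When $\mathbb E|Z|^2<\infty$, put
$$\sigma_\parallel^2=\operatorname{Var}X_1,\qquad \sigma_\perp^2=\operatorname{Var}Y_1,\qquad \sigma^2=\sigma_\parallel^2+\sigma_\perp^2 .$$
We write $\rho$ for Hausdorff distance, $\Rightarrow$ for convergence in law, and $\zeta$ for a standard normal variable.

### Results

The two central results of McRedmond and Wade [7] are the following, one for each drift regime.

**Theorem 1** ([7, Theorems 1.7 and 1.9, Corollary 1.10]). *Suppose $\mathbb E|Z|^2<\infty$ and $\mu\ne0$. Then*
$$\mathbb E(D_n-X_n)^2=o(n),\qquad \mathbb E(L_n-2X_n)^2=o(n).$$
*Consequently $n^{-1}\operatorname{Var}D_n\to\sigma_\parallel^2$. If $\sigma_\parallel>0$, then both $(D_n-\mathbb ED_n)/\sqrt{\operatorname{Var}D_n}$ and $(D_n-mn)/(\sigma_\parallel\sqrt n)$ converge in law to $\zeta$. The same holds with $L_n/2$ in place of $D_n$.*

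**Theorem 2** ([7, Theorem 1.5, Corollary 1.6]). *Suppose $\mathbb E|Z|^2<\infty$, $\mu=0$, and the covariance matrix of $Z$ is positive definite. For every compact convex set $K\ni0$ of diameter $1$,*
$$\liminf_{n\to\infty}\rho(H_n/D_n,K)=0\quad\text{a.s.}$$
*Consequently $\liminf L_n/D_n=2$ and $\limsup L_n/D_n=\pi$ a.s.*

The condition $0\in K$ appears in the abstract and the proof in [7]. It is necessary because $0\in H_n$.

The next theorem strengthens [7, Theorem 1.11].

**Theorem 3.** *Suppose $\mathbb E|Z|^2<\infty$ and $\mu\ne0$.*

*(a) Let $I,I',\zeta$ be independent, with $I$ and $I'$ distributed as $-\inf_{k\ge0}X_k$. Then*
$$D_n-X_n\Rightarrow I+I'+\frac{\sigma_\perp^2\zeta^2}{2m}.$$
*The limit has the law of $\sigma_\perp^2\zeta^2/(2m)$ if and only if $X_1\ge0$ a.s. In particular, if $\sigma_\parallel=0$, then $D_n-mn\Rightarrow\sigma_\perp^2\zeta^2/(2m)$.*

*(b) If $\sigma_\parallel=0$ and $\mathbb E|Z|^4<\infty$, then $\operatorname{Var}D_n\to\sigma_\perp^4/(2m^2)$.*

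Section 5 proves the remaining theorems in the introduction of [7].

### Previous proofs and what is new

**Theorem 1.** Wade and Xu [10] proved the centred perimeter statement using martingale differences obtained by resampling steps. McRedmond and Wade [7] adapted that method to the diameter, and identified the centring through the Spitzer–Widom formula. The method was extended to two walks in [4].

The most direct earlier approach I know is that of Cygan, Kralj, Sandrić, Šebek, Wade and Wong [1], which also handles several walks. They first prove an $L^2$ form of Wald's maximal central limit theorem. It says in particular that the running maximum of a real walk with negative drift and finite variance is $o(\sqrt n)$ in $L^2$. They then apply it to the diameter by one geometric argument, and to the perimeter by another, based on Cauchy's formula.

Our proof also passes to one-dimensional maxima by Cauchy's formula, and I claim no novelty for that idea. There are two simplifications.

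1. *The diameter needs no argument of its own.* Its error lies between $0$ and half the perimeter error. The perimeter error is given by an exact identity, so there is no geometric approximation and no separate estimate of the mean.
2. *No Wald-type theorem is needed beforehand.* The required estimate follows from one scalar inequality, (5) below. No martingale, maximal inequality, uniform integrability or central limit theorem enters the $L^2$ bounds.

The recursion we use is Lindley's [6], and the idea of squaring it is Kingman's [5]. We square it after subtracting a large constant.

**Theorem 2.** The proof in [7] uses recurrence, a new zero–one law for hulls, Donsker's theorem and a support property of Brownian motion. Cygan, Sandrić, Šebek and Wade [2, Section 2] deduce the theorem from a deep result, the multidimensional Strassen law of the iterated logarithm for random walks. We keep the outline of [7], in which a positive probability is upgraded to probability one. We need only the ordinary central limit theorem, Doob's inequality and Kolmogorov's zero–one law.

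**Theorem 3.** In [7], part (a) is proved when $\sigma_\parallel=0$ and a moment of order $p>2$ is finite, and part (b) assumes a moment of order $p>4$. Remarks 1.12(ii) there ask whether the same limit law holds when $\sigma_\parallel>0$. Part (a) answers this and, to my knowledge, is new.

### Standard tools

Besides the classical limit theorems (see [3]), we use three standard facts. The first is the only one needed for Theorem 1.

*Cauchy's formula.* With $e_\theta=(\cos\theta,\sin\theta)$, a non-empty compact convex set $K$ has perimeter
$$\operatorname{per}K=\int_0^{2\pi}\max_{x\in K}x\cdot e_\theta\,d\theta .$$
Hence $2\operatorname{diam}K\le\operatorname{per}K\le\pi\operatorname{diam}K$, and the perimeter is $2\pi$-Lipschitz for $\rho$. The diameter is $2$-Lipschitz by the triangle inequality.

*Doob's inequality.* For a non-negative submartingale $N$ and $p>1$, we have $\mathbb E\max_{k\le n}N_k^p\le(\frac p{p-1})^p\,\mathbb EN_n^p$. In particular,
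$$M_n:=\max_{0\le k\le n}|S_k-k\mu|\qquad\text{satisfies}\qquad \mathbb EM_n^2\le4\sigma^2n. \tag{1}$$

*Convergence of means.* If non-negative integrable variables converge in law to an integrable limit, they are uniformly integrable if and only if their means converge to the mean of the limit.

## 2. Proof of Theorem 1

**Geometry.** Since $X_n\le|S_n|\le D_n\le L_n/2$,
$$0\le D_n-X_n\le\tfrac12(L_n-2X_n). \tag{2}$$
So it suffices to treat the perimeter.

Let $J=(\pi/2,3\pi/2)$, the set of directions with $\mu\cdot e_\theta<0$. Put
$$Q_n(\theta)=\max_{0\le k\le n}S_k\cdot e_\theta,\qquad Q_n'(\theta)=\max_{0\le k\le n}(S_n-S_k)\cdot e_\theta .$$
We have $Q_n'(\theta)=Q_n(\theta+\pi)+S_n\cdot e_\theta$ and $\int_Je_\theta\,d\theta=(-2,0)$. Cauchy's formula therefore gives
$$L_n-2X_n=\int_J\bigl(Q_n(\theta)+Q_n'(\theta)\bigr)\,d\theta. \tag{3}$$
Reversing the order of the $n$ steps shows that $Q_n'(\theta)$ has the law of $Q_n(\theta)$. By Cauchy–Schwarz,
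$$\mathbb E(L_n-2X_n)^2\le4\pi\int_J\mathbb E\,Q_n(\theta)^2\,d\theta. \tag{4}$$

**Adding one step.** Fix $\theta\in J$ and $c>0$, and drop $\theta$ from the notation. Put $U_n=(Q_n-c)^+$ and $\xi=Z\cdot e_\theta$. The variable $\xi$ is independent of the walk and has negative mean.

Inserting $Z$ as a new first step shows that $Q_{n+1}$ has the law of $(Q_n+\xi)^+$. So $U_{n+1}$ has the law of $(Q_n+\xi-c)^+$. Now
$$\bigl((Q_n+\xi-c)^+\bigr)^2\le U_n^2+2U_n\xi+\xi^2\,\mathbf 1\{Q_n+|\xi|>c\}. \tag{5}$$
Indeed, if the indicator is $0$, both sides vanish. If it is $1$, the right side is $(U_n+\xi)^2$, and $Q_n+\xi-c\le U_n+\xi$.

Take expectations in (5). Since $\mathbb E[U_n\xi]=\mathbb EU_n\,\mathbb E\xi\le0$,
$$\mathbb EU_{n+1}^2\le\mathbb EU_n^2+\delta(c,\theta),\qquad\text{where}\quad \delta(c,\theta):=\mathbb E\bigl[\xi^2\,\mathbf 1\{\sup\nolimits_kQ_k+|\xi|>c\}\bigr].$$
As $U_0=0$ and $0\le Q_n\le c+U_n$, we get $\mathbb EQ_n^2\le2c^2+2n\,\delta(c,\theta)$. Substituting in (4),
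$$\frac1n\,\mathbb E(L_n-2X_n)^2\le\frac{8\pi^2c^2}{n}+8\pi\int_J\delta(c,\theta)\,d\theta. \tag{6}$$

**Conclusion.** For each $\theta\in J$, the strong law gives $S_k\cdot e_\theta\to-\infty$, so $\sup_kQ_k<\infty$ a.s. Also $\xi^2\le|Z|^2$. By dominated convergence, the integral in (6) tends to $0$ as $c\to\infty$. Letting $n\to\infty$ and then $c\to\infty$ proves the perimeter estimate, and (2) gives the diameter estimate.

It follows that the mean and standard deviation of $D_n$ differ by $o(\sqrt n)$ from those of $X_n$, which are $mn$ and $\sigma_\parallel\sqrt n$. This gives the variance limit. The normal limits follow from the central limit theorem for $X_n$ and Slutsky's lemma. The same applies to $L_n/2$. ∎

## 3. Proof of Theorem 2

We steer the walk through a large copy of $K$ in blocks of $n$ steps. The steering error will not depend on the size of the copy.

**One block.** There are constants $p>0$ and $C<\infty$ such that, for all large $n$,
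$$\inf_{|v|\le2}\ \mathbb P\bigl(|S_n/\sqrt n-v|\le1,\ M_n\le C\sqrt n\bigr)\ge p. \tag{7}$$
To see this, cover $\{|v|\le2\}$ by finitely many open discs of diameter $1$. The limit law of $S_n/\sqrt n$ has a positive density. So there is $p>0$ such that, for large $n$, each disc contains $S_n/\sqrt n$ with probability at least $2p$. Now use (1) to choose $C$ with $\mathbb P(M_n>C\sqrt n)\le p$ for all $n$.

**Steering.** Fix $\varepsilon\in(0,1/2)$ and put $\lambda=(C+3)/\varepsilon$. Choose points $v_0=0,v_1,\dots,v_r$ in $\lambda K$ with $|v_j-v_{j-1}|\le1$, such that every point of $\lambda K$ is within distance $1$ of one of them. For example, join the points of a finite $1$-net by segments and subdivide.

Let $A_n$ be the event that, for all $j=1,\dots,r$,
$$|S_{jn}/\sqrt n-v_j|\le1\qquad\text{and}\qquad\max_{0\le k\le n}|S_{(j-1)n+k}-S_{(j-1)n}|\le C\sqrt n .$$
If these conditions hold up to $j-1$, then $v=v_j-S_{(j-1)n}/\sqrt n$ has $|v|\le2$. Applying (7) conditionally to each block in turn gives $\mathbb P(A_n)\ge p^r$ for large $n$.

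On $A_n$, every $S_k/\sqrt n$ with $k\le rn$ is within $C+1$ of the convex set $\lambda K$. Also, every point of $\lambda K$ is within $2$ of some $S_{jn}/\sqrt n$. So $\rho(H_{rn}/\sqrt n,\lambda K)\le C+2$ on $A_n$. The events $A_n$ occur infinitely often with probability at least $p^r$. Hence, with positive probability,
$$\Lambda:=\liminf_{n\to\infty}\rho(H_{rn}/\sqrt n,\lambda K)\le C+2 .$$

Replacing $Z_1,\dots,Z_k$ by $0$ moves every point of the walk by at most $|Z_1|+\dots+|Z_k|$, and so leaves $\Lambda$ unchanged. Thus $\Lambda$ is measurable with respect to the tail $\sigma$-field of the steps. By Kolmogorov's zero–one law, $\Lambda\le C+2$ a.s.

**Normalising.** Almost surely, therefore, $G=H_{rn}/(\lambda\sqrt n)$ satisfies $\rho(G,K)\le\varepsilon$ for infinitely many $n$. For these $n$ we have $|\operatorname{diam}G-1|\le2\varepsilon$. The set $G/\operatorname{diam}G=H_{rn}/D_{rn}$ lies in the unit disc, so its distance from $G$ is at most $2\varepsilon$. Hence $\rho(H_{rn}/D_{rn},K)\le3\varepsilon$. Let $\varepsilon\to0$ along a sequence.

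For the last assertion, take $K$ to be a segment and then a disc. Use the continuity of the perimeter and $2\le L_n/D_n\le\pi$. ∎

## 4. Proof of Theorem 3

As in [7], we first show that the diameter joins the two ends of the walk. We do this in probability rather than almost surely, so (1) is the only estimate needed for part (a). We write $o_P(a_n)$ for a term whose ratio to $a_n$ tends to $0$ in probability.

**(a)** Let $b=\lfloor n^{3/4}\rfloor$, with $n$ so large that $2b<n$. Call $(i,j)$ an *end pair* if $0\le i\le b$ and $n-b\le j\le n$. Every other pair $0\le i\le j\le n$ satisfies
$$|S_j-S_i|\le(n-b)m+2M_n,$$
whereas $|S_n|\ge nm-M_n$. By (1), $\mathbb P(3M_n<bm)\to1$. So, with probability tending to $1$, the diameter is attained at an end pair.

Put $V_n=Y_{n-b}-Y_b$, so that $V_n/\sqrt n\Rightarrow\sigma_\perp\zeta$. For an end pair, write $S_j-S_i=(x,y)$. Then
$$|x-mn|\le2bm+2M_n,\qquad |y-V_n|\le2M_b+\max_{0\le k\le b}|Y_{n-b+k}-Y_{n-b}| .$$
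These bounds do not depend on the pair. By (1), they are $o_P(n)$ and $o_P(\sqrt n)$ respectively. Hence, uniformly over end pairs,
$$|S_j-S_i|-(X_j-X_i)=\frac{y^2}{\sqrt{x^2+y^2}+x}=\frac{V_n^2}{2mn}+o_P(1).$$
Maximising $|S_j-S_i|$ over end pairs gives
$$D_n-X_n=\max_{0\le i\le b}(-X_i)+\max_{n-b\le j\le n}(X_j-X_n)+\frac{V_n^2}{2mn}+o_P(1).$$

The three main terms depend on disjoint sets of steps, so they are independent. The first increases to $-\inf_kX_k$, which is finite a.s. by the strong law. The second has the same law as the first, by time reversal. The third converges in law to $\sigma_\perp^2\zeta^2/(2m)$. This proves the limit law.

If $X_1\ge0$ a.s., then $I=I'=0$. Otherwise $\mathbb P(I>0)>0$, so the limit has a strictly smaller Laplace transform on $(0,\infty)$ than $\sigma_\perp^2\zeta^2/(2m)$. Finally, if $\sigma_\parallel=0$, then $X_n=mn$ for all $n$.

**(b)** This part follows [7], with a small change that reaches the fourth moment. Here $X_k=mk$ and $M_n=\max_{k\le n}|Y_k|$. Thus $m^2n^2\le D_n^2\le m^2n^2+4M_n^2$, and
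$$0\le D_n-mn\le\frac{2M_n^2}{mn}. \tag{8}$$
We have $\mathbb EY_n^4=3n(n-1)\sigma_\perp^4+n\,\mathbb EY_1^4$. So $Y_n^4/n^2\Rightarrow\sigma_\perp^4\zeta^4$ with convergence of means, and this sequence is uniformly integrable.

For $c>0$, Doob's inequality for the submartingale $k\mapsto(|Y_k|/\sqrt n-c)^+$ gives
$$\mathbb E\bigl((M_n/\sqrt n-c)^+\bigr)^4\le(4/3)^4\,\mathbb E\bigl((|Y_n|/\sqrt n-c)^+\bigr)^4 .$$
The right side tends to $0$ as $c\to\infty$, uniformly in $n$. Hence $M_n^4/n^2$ is uniformly integrable, and by (8) so is $(D_n-mn)^2$. Part (a) now yields
$$\operatorname{Var}D_n\to\operatorname{Var}\frac{\sigma_\perp^2\zeta^2}{2m}=\frac{\sigma_\perp^4}{2m^2}.\qquad∎$$

## 5. The laws of large numbers and the mean perimeter

**Theorem 4** ([7, Theorems 1.1, 1.3 and 1.8, Corollary 1.4]).

*(a) If $\mathbb E|Z|<\infty$, then $D_n/n\to m$ and $L_n/n\to2m$, a.s. and in $L^1$. In particular, $L_n/D_n\to2$ a.s. when $\mu\ne0$. If $\mathbb E|Z|=\infty$, then $\limsup D_n/n=\limsup L_n/n=\infty$ a.s.*

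*(b) If $\mathbb E|Z|^2<\infty$ and $\mu\neq0$, then $\mathbb EL_n=2mn+(\sigma_\perp^2/m+o(1))\log n$.*

The strong law for $L_n$ under two moments is due to Snyder and Steele [8]. The Hausdorff-distance argument for (a) is known (see [1, Section 1.2]) and is included for completeness.

*Proof.* (a) The segment $[0,n\mu]$ is the hull of the points $k\mu$, $0\le k\le n$. So its Hausdorff distance from $H_n$ is at most $M_n$, and
$$|D_n-mn|\le2M_n,\qquad|L_n-2mn|\le2\pi M_n .$$
The strong law gives $M_n/n\to0$ a.s. This also holds in $L^1$, since $M_n/n$ is bounded by the uniformly integrable averages $n^{-1}\sum_{k\le n}|Z_k-\mu|$.

If $\mathbb E|Z|=\infty$, then $\sum_n\mathbb P(|Z_n|>cn)=\infty$ for every $c>0$. By Borel–Cantelli, $\limsup|Z_n|/n=\infty$ a.s. Now use $L_n\ge2D_n\ge2|Z_n|$.

(b) Expanding the squares shows that
$$0\le|S_n|-X_n=\frac{|S_n-n\mu|^2-(|S_n|-mn)^2}{2mn}\le\frac{|S_n-n\mu|^2}{2mn}.$$
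The right side converges in law by the central limit theorem. It has the same mean $\sigma^2/(2m)$ as its limit, so it is uniformly integrable. Hence so is $|S_n|-X_n$.

On the event $\{X_n>0\}$, whose probability tends to $1$, we have $|S_n|-X_n=Y_n^2/(|S_n|+X_n)$. This converges in law to $\sigma_\perp^2\zeta^2/(2m)$. Therefore
$$\mathbb E|S_n|=mn+\frac{\sigma_\perp^2}{2m}+o(1).$$
As in [7], substitute this into the Spitzer–Widom formula [9], which states that $\mathbb EL_n=2\sum_{k=1}^nk^{-1}\mathbb E|S_k|$ whenever $\mathbb E|Z|<\infty$. ∎

## References

[1] W. Cygan, T. Kralj, N. Sandrić, S. Šebek, A. Wade and M. D. Wong, *Fluctuations for diameter and perimeter of convex hulls of multiple random walks*, arXiv:2509.17590.

[2] W. Cygan, N. Sandrić, S. Šebek and A. Wade, *Iterated-logarithm laws for convex hulls of random walks with drift*, arXiv:2307.10027.

[3] R. Durrett, *Probability: Theory and Examples*, 5th ed., Cambridge University Press, 2019.

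[4] D. Ivanković, T. Kralj, N. Sandrić and S. Šebek, *On the convex hull of two planar random walks*, arXiv:2403.17705.

[5] J. F. C. Kingman, *Some inequalities for the queue GI/G/1*, Biometrika 49 (1962), 315–324.

[6] D. V. Lindley, *The theory of queues with a single server*, Proc. Cambridge Philos. Soc. 48 (1952), 277–289.

[7] J. McRedmond and A. R. Wade, *The convex hull of a planar random walk: perimeter, diameter, and shape*, Electron. J. Probab. 23 (2018), no. 131, 1–24; arXiv:1803.08293.

[8] T. L. Snyder and J. M. Steele, *Convex hulls of random walks*, Proc. Amer. Math. Soc. 117 (1993), 1165–1173.

[9] F. Spitzer and H. Widom, *The circumference of a convex polygon*, Proc. Amer. Math. Soc. 12 (1961), 506–509.

[10] A. R. Wade and C. Xu, *Convex hulls of planar random walks with drift*, Proc. Amer. Math. Soc. 143 (2015), 433–445.
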